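\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}

\begin{document}

\title{Chiral theory of multiphoto-production of charged pion pairs on the proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reaction $p+n\gamma\to p\,\pi^+\pi^-$ in an X-ray laser wave is studied in chiral perturbation theory. The amplitude is obtained in closed form through next-to-leading order for every photon number and polarization, with proton recoil and without adjusted parameters. Near threshold, the rate grows with the $(n+1)$-th power of the excess energy for circular polarization and with its square otherwise. The coefficients are derived for all $n$. Two-photon production is purely nonsequential only for photon energies between 160.3 and 163.3\,MeV in the proton frame, where it is governed by a nearby neutron pole and strongly favors linear polarization. At 200\,MeV, sequential production is estimated to exceed the yield of the existing Yukawa model by five to six orders of magnitude.
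\end{abstract}

\maketitle

\section{Introduction}

Photoproduction of pions near threshold is tightly constrained by chiral symmetry. For a single charged pion, the Kroll-Ruderman theorem \cite{KR} fixes the amplitude up to corrections of a few percent \cite{BKM}. For pion pairs created by one photon, the threshold amplitudes were derived in chiral perturbation theory by Bernard, Kaiser, Mei{\ss}ner and Schmidt \cite{BKMS}.

Much less is known when the energy is supplied by several photons. This situation arises if an X-ray laser pulse meets an LHC proton beam, since 10\,keV photons are then shifted to about 140\,MeV in the proton frame. Dadi and M\"uller \cite{DM} proposed $\pi^+\pi^-$ production in this setup. They represented the proton by a static Yukawa potential, fitted its strength to one measured cross section, and obtained order-of-magnitude rates for two and three circularly polarized photons. They concluded that two-photon pion pairs are the main source of muons between 150 and 210\,MeV (see also the review \cite{RMP}). The sequential reaction $\gamma p\to\pi^+n$, $\gamma n\to\pi^-p$ was identified as a background but was not evaluated. To our knowledge, Ref.~\cite{DM} remains the only calculation of the process.

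In this paper, the model potential is replaced by the chiral pion-nucleon Lagrangian. Our aims are (i) to derive the amplitude for arbitrary photon number and polarization, including recoil and nucleon spin; (ii) to obtain the threshold rates analytically; and (iii) to determine where the sequential channel opens and how it affects the pion and muon yields. The dominant two-photon mechanism turns out to involve an intermediate neutron, which a static potential does not contain.

We note that several of our tools are known from strong-field QED. These are the Volkov states \cite{Ritus}, their extension to anomalous magnetic moments \cite{Chak}, and the light-front separation of second-order processes into one-step and two-step parts, as applied to trident pair creation \cite{DT,MDP}. The distinction between sequential and nonsequential regimes is familiar from two-photon double ionization of helium \cite{He}.

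Heaviside-Lorentz units with $\hbar=c=1$ and the metric $(+,-,-,-)$ are employed.

\section{Description of laser-dressed pions and nucleons}
\label{states}

Let $p$, $p'$ and $q_\pm$ be the momenta of the initial proton, final proton and pions. The proton, neutron and pion masses are $M$, $M_n=M+\delta$ and $m$. The laser has wave vector $k$ and frequency $\omega$ in the proton frame. We define
\begin{equation}
\nu=2k\cdot p=2M\omega,\qquad x_\pm=\frac{k\cdot q_\pm}{k\cdot p},\qquad
x'=\frac{k\cdot p'}{k\cdot p},\qquad y=1-x_+=x'+x_- .
\end{equation}
A vector is called transverse if it is orthogonal to $k$ and $p$. The relative transverse momentum of the $\pi^-$ and the final proton is $\rho=(x'q_--x_-p')_\perp/y$.

The laser potential is $eA=bw+b^*/w$, with $w=e^{-ikx}$ and $b$ transverse. Its strength and its degree of linear polarization are given by
\begin{equation}
\xi^2=2|\bm b|^2/m^2,\qquad \ell=|\bm b^2|/|\bm b|^2 .
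\end{equation}
For X-ray lasers $\xi\ll1$. At the lowest order $\xi^n$, the absorption of $n$ photons does not involve $b^*$. We may therefore replace $eA$ by $a=bw$ and extract the coefficient of $w^n$, denoted by $[\dots]_n$. The relative error is $O(\xi^2)$.

The Volkov function of an incoming particle with charge $Ze=\pm e$ is
\begin{equation}
\phi_q=\exp\Big(-iqx+\frac{Z\,a\cdot q}{k\cdot q}-\frac{a^2}{4k\cdot q}\Big).
\end{equation}
It obeys $(i\partial-Za)\phi_q=\Pi\phi_q$, with the on-shell kinetic momentum
\begin{equation}
\Pi=q-Za+\zeta k,\qquad \zeta=\frac{2Z\,a\cdot q-a^2}{2k\cdot q}.
\label{kin}
\end{equation}
An outgoing particle contributes $1/\phi_q$. The kinetic momenta of the four hadrons are called $\Pi$, $\Pi'$ and $\Pi_\pm$. Apart from plane waves, the products $\phi_p/\phi_{q_+}$ and $1/(\phi_{p'}\phi_{q_-})$ equal
\begin{equation}
\mathcal E_\pm=e^{\alpha_\pm w+\beta_\pm w^2}=\sum_{l\ge0}h^\pm_lw^l,\qquad
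h_l^\pm=\sum_{0\le j\le l/2}\frac{\alpha_\pm^{l-2j}\beta_\pm^j}{(l-2j)!\,j!},
\end{equation}
respectively, where
\begin{equation}
\alpha_+=-\frac{2b\cdot q_+}{\nu x_+},\quad \beta_+=\frac{yb^2}{2\nu x_+},\quad
\alpha_-=\frac{2y\,b\cdot\rho}{\nu x_-x'},\quad \beta_-=\frac{yb^2}{2\nu x_-x'} .
\label{ab}
\end{equation}

For the nucleons we use light-front spinors \cite{LB}. The two spin states form the $4\times2$ matrix
\begin{equation}
u(P)=\frac{(\slashed P+M)\slashed k\eta}{\sqrt{2k\cdot P}},\qquad
\bar\eta\slashed k\eta=1,\qquad u\bar u=\slashed P+M .
\label{spinor}
\end{equation}
A transverse vector $c$ defines a $2\times2$ matrix $\hat c$ through $\slashed k\slashed c\eta=\slashed k\eta\hat c$. Then $\{\hat c,\hat d\}=2c\cdot d$, and one may take $\hat c=i\bm\sigma\cdot\bm c$. On a general vector, the hat refers to its transverse part. Anticommuting $\slashed k$ through the other matrices gives $\slashed k\slashed cu=\slashed ku\hat c$. For two spinors with masses $M_{1,2}$ and momentum fractions $x_{1,2}$, it also gives
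\begin{align}
\sqrt{x_1x_2}\,\bar u_2u_1&=x_2(M_1-\hat P_1)+x_1(M_2+\hat P_2),\nonumber\\
\sqrt{x_1x_2}\,\bar u_2\slashed cu_1&=x_1(M_2+\hat P_2)\hat c-x_2\hat c(M_1-\hat P_1),\label{table}\\
\bar u_2\slashed ku_1&=\nu\sqrt{x_1x_2}.\nonumber
\end{align}

We include the isovector anomalous magnetic moment $\kappa_v=3.706$ and neglect the small isoscalar one, $\kappa_s=-0.12$. With $\mu=\kappa_v/4M$, the Dirac-Pauli operators are
\begin{equation}
K_p=i\slashed\partial-\slashed a-M-\mu\slashed k\slashed a,\qquad
K_n=i\slashed\partial-M_n+\mu\slashed k\slashed a .
\end{equation}
The proton states are
\begin{equation}
\psi_p=\phi_p\,u(\Pi)U,\qquad \bar\psi_{p'}=U^{-1}\bar u(\Pi')/\phi_{p'},\qquad U=e^{\mu\hat a}.
\end{equation}
They solve the wave equation because $\slashed ku(\Pi)$ is independent of $w$ and $w\partial_wU=\mu\hat aU$.

For the neutron we shall need the inverse of $K=-\gamma_5K_n\gamma_5$. It acts on harmonics with momenta $r_l=p-q_++lk$ and virtualities
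\begin{equation}
D_l=r_l^2-M_n^2=y\Big(M^2+l\nu-\frac{m^2+\bm q_{+\perp}^2}{x_+}-\frac{M_n^2+\bm q_{+\perp}^2}{y}\Big).
\label{Dl}
\end{equation}
The vector $r=r_l-kD_l/(y\nu)$ is on shell and independent of $l$. Let $u_n$ be the spinor \eqref{spinor} with momentum $r$ and mass $-M_n$, and let $D=D_0+y\nu\,w\partial_w$. Then
\begin{equation}
K^{-1}=u_nU\,D^{-1}\,U^{-1}\bar u_n+\frac{\slashed k}{y\nu}.
\label{prop}
\end{equation}
To verify this, write $K=\slashed r+M_n+\slashed kD/(y\nu)-\mu\slashed k\slashed a$, so that $Ku_nU=\slashed ku_nUD/(y\nu)$. Applying $K$ to the right-hand side of Eq.~\eqref{prop} then gives $[\slashed k(\slashed r-M_n)+(\slashed r+M_n)\slashed k]/(y\nu)=1$.

\section{Chiral amplitude of multiphoton pion pair creation}

We use the standard pion-nucleon Lagrangian of first and second chiral order \cite{GSS,Fettes}. Loops begin at third order, so tree graphs suffice through next-to-leading order (NLO). Two vertices contribute. The first is the pseudovector coupling
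\begin{equation}
\mathcal L=-f\,\bar p\gamma^\lambda\gamma_5n\,(\partial_\lambda+ieA_\lambda)\pi^++{\rm h.c.},\qquad f=\frac{g_A}{\sqrt2F},
\end{equation}
where $g_A$ is the axial coupling and $F$ the pion decay constant. The second is the contact vertex for the emission of both pions,
\begin{equation}
F^2\Gamma=-\tfrac12\slashed Q+\mu\slashed k\slashed a-4c_1m^2-2c_2(v\cdot\Pi_+)(v\cdot\Pi_-)
-2c_3\Pi_+\cdot\Pi_--\tfrac12c_4[\slashed\Pi_+,\slashed\Pi_-],
\label{Gamma}
\end{equation}
with $Q=(\Pi_+-\Pi_-)/2$. Its first term is the Weinberg-Tomozawa interaction. The second arises because chiral symmetry multiplies the isovector Pauli term by $1-\pi^+\pi^-/F^2$. The constants $c_i$ are known from $\pi N$ scattering \cite{RS}. We take $v$ to be the center-of-mass velocity; other choices differ at third order.

Set $\chi=\psi_p/\phi_{q_+}$ and $\bar\chi'=\bar\psi_{p'}/\phi_{q_-}$. Charge conservation permits only the ordering $p\to\pi^+n$, $n\to\pi^-p$ in the pole graph. Between $\bar\chi'$ and $\chi$, its kernel is
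\begin{equation}
f^2\slashed\Pi_-\gamma_5K_n^{-1}\slashed\Pi_+\gamma_5=f^2\slashed\Pi_-K^{-1}\slashed\Pi_+ .
\end{equation}
With $\Sigma=M+M_n$, the wave equations give $(K-\Sigma)\chi=-\slashed\Pi_+\chi$ and, after integration by parts, $\bar\chi'(K-\Sigma)=\bar\chi'\slashed\Pi_-$. The kernel thus becomes
\begin{equation}
-f^2(K-\Sigma)K^{-1}(K-\Sigma)=-G^2K^{-1}+f^2(\Sigma+\slashed Q),\qquad G=f\Sigma .
\end{equation}
This is the usual reduction of pseudovector to pseudoscalar coupling, here in the presence of the laser.

Inserting Eqs.~\eqref{prop} and \eqref{table}, we obtain the invariant $n$-photon amplitude as a $2\times2$ spin matrix,
\begin{equation}
\mathcal M_n=\Big[\mathcal E_+\mathcal E_-\,U^{-1}\bar u(\Pi')\Lambda u(\Pi)U\Big]_n
-\frac{G^2}{y\sqrt{x'}}\sum_{l=0}^n\frac{[V_-]_{n-l}\,[V_+]_l}{D_l},
\label{main}
\end{equation}
where
\begin{align}
\Lambda&=\Gamma+f^2(\Sigma+\slashed Q)-G^2\slashed k/(y\nu),\nonumber\\
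V_+&=\mathcal E_+U^{-1}(m_+-\hat q_++y\hat a)U,\qquad m_+=yM-M_n,\label{V}\\
V_-&=\mathcal E_-U^{-1}(m_--y\hat\rho-y\hat a)U,\qquad m_-=yM-x'M_n.\nonumber
\end{align}
Equation~\eqref{main} is our main result. It holds for every $n$, every polarization and arbitrary final momenta in the low-energy domain. If no $D_l$ vanishes in the physical region, the rate in the proton frame is
\begin{equation}
R_n=\frac1{2M}\int d\Phi_3\;\tfrac12{\rm tr}\,\mathcal M_n^\dagger\mathcal M_n ,
\label{rate}
\end{equation}
with $d\Phi_3$ the invariant three-body phase space.

The residues have a physical meaning of their own. At $D_l=0$, the matrix $G[V_+]_l/\sqrt y$ is the amplitude for single $\pi^+$ production by $l$ photons, up to a choice of neutron spin basis. For $l=1$ it reduces at threshold to $G\sqrt y\,\hat b$. With $\delta=0$ and $G=\sqrt2g_{\pi N}$, this gives the Kroll-Ruderman multipole
\begin{equation}
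|E_{0+}|=\frac{eg_{\pi N}}{4\sqrt2\pi M(1+m/M)^{3/2}},
\label{E0}
\end{equation}
in agreement with Eq.~(1) of Ref.~\cite{BKM}.

\section{Results on multiphoton $\pi^+\pi^-$ production}

\subsection{Threshold amplitudes}

Let $W=M+2m$ and $s=M^2+n\nu$. The $n$-photon channel opens at
\begin{equation}
\omega_n=\frac{2m}{n}\Big(1+\frac mM\Big)=\frac{320.7\,{\rm MeV}}n ,
\end{equation}
and the excess energy is $\varepsilon=\sqrt s-W\simeq nM(\omega-\omega_n)/W$. At threshold all final particles have velocity $v$, so that
\begin{gather}
x_\pm=\frac mW,\quad x'=\frac MW,\quad y=\frac{M+m}W,\quad \nu=\frac{4m(M+m)}n,\quad
\beta_+=x'\beta_-=\frac{nb^2}{8m^2},\nonumber\\
m_+=-x'm-\delta,\quad m_-=x'(m-\delta),\quad D_l=(M+m)^2-M_n^2-(n-l)y\nu .
\label{thr}
\end{gather}
These values are understood in all threshold coefficients below. For even $n$, one denominator is exceptionally small:
\begin{equation}
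D_{n/2}=x'm^2-(M_n^2-M^2)\equiv D_*=0.01258\,{\rm GeV}^2 .
\end{equation}
The generic scale is $2Mm=0.26\,$GeV$^2$. The detuning $D_*/2M\approx7\,$MeV originates from recoil, so the proton cannot be treated as static.

In evaluating Eq.~\eqref{main}, we keep the recoil dependence of the first-order Lagrangian and of all denominators exactly. We drop three kinds of terms that lie beyond NLO: products of two second-order couplings, $1/M$-suppressed spin structures of the $c_i$ vertices, and the commutator of $U$ with the $\slashed Q$ vertex.

Consider first the local term. At threshold $Q=-a$, and Eq.~\eqref{table} gives
\begin{equation}
\sqrt{x'}\,\bar u'u=2yM-(2mx'/M)\hat a,\qquad
\sqrt{x'}\,\bar u'\slashed Qu=2ya^2-2mx'\hat a .
\label{loc}
\end{equation}
Moreover, $v\cdot\Pi_\pm=m-a^2/2m$ and $\Pi_+\cdot\Pi_-=m^2-2a^2$. The spin-independent part of $\sqrt{x'}\,\bar u'\Lambda u$ is therefore
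\begin{align}
L={}&2yMf^2\Sigma-\frac{G^2x'}y+\frac{(g_A^2-1)ya^2}{F^2}\nonumber\\
&-\frac{2yM}{F^2}\Big[(4c_1+2c_2+2c_3)m^2-(2c_2+4c_3)a^2+\frac{c_2(a^2)^2}{2m^2}\Big].
\end{align}
The leading part of the $c_4$ vertex is $-c_4(\zeta_++\zeta_-)\slashed k\slashed a/F^2$. To the same accuracy, $\zeta_++\zeta_-=-w\partial_w\ln(\mathcal E_+\mathcal E_-)$, which supplies a factor $-(n-1)$ in the coefficient of $w^n$. The local spin-flip term is then $\sqrt{x'}\,t_c\,\hat b\,[\mathcal E_+\mathcal E_-]_{n-1}$, with
\begin{equation}
t_c=\frac m{F^2}\Big[1-g_A^2\Big(1+\frac\Sigma M\Big)\Big]+\frac\nu{F^2}\big[\mu+(n-1)c_4\big].
\end{equation}

For $\ell\neq0$ we can set all transverse momenta to zero. Then $\alpha_\pm=0$, and $U$ commutes with the vertices. For even $n$ the amplitude is spin independent,
\begin{equation}
\sqrt{x'}\,\mathcal M_n=[\mathcal E_+\mathcal E_-L]_n-\frac{G^2}y\sum_{l=0}^n
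\frac{m_+m_-h_l^+h^-_{n-l}-y^2b^2h^+_{l-1}h^-_{n-l-1}}{D_l},
\label{even}
\end{equation}
where $h^\pm_{-1}=0$. For odd $n$, only terms with one explicit $\hat b$ remain:
\begin{equation}
\mathcal M_n=\sqrt{x'}\,\hat b\sum_{j=0}^{n-1}t_j\,h_j^+h^-_{n-1-j},
\label{flip}
\end{equation}
with $t_j$ equal to
\begin{equation}
t_j^{(0)}=t_c-G^2\Big(\frac{m-\delta}{D_{j+1}}+\frac{m+\delta/x'}{D_j}\Big).
\end{equation}
In both cases $\mathcal M_n\propto(b^2)^{\lfloor n/2\rfloor}$.

For circular polarization, $b^2=\hat b^2=0$. A term of degree $n$ in $b$ then contains at most one uncontracted $\hat b$, and hence at least $n-1$ transverse momenta. This expresses angular momentum conservation: the photons bring in $n$ units, of which the nucleon spin can take only one. The leading term again has the form \eqref{flip}, now with $h_j^\pm=\alpha_\pm^j/j!$.

The magnetic rotation contributes at the same order. It adds $-\mu[\hat q_+,\hat a]$ and $-\mu y[\hat\rho,\hat a]$ to the brackets in Eq.~\eqref{V}. Since $\hat b\hat c\hat b=2(b\cdot c)\hat b$, the numerator $[V_-]_{n-l}[V_+]_l$ acquires the term
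\begin{align}
&2\mu y\,(b\cdot q_++y\,b\cdot\rho)\,h^+_{l-1}h^-_{n-l-1}\,\hat b\nonumber\\
&\qquad=\mu y\nu\big[x_-x'(n-l)h^+_{l-1}h^-_{n-l}-x_+l\,h^+_lh^-_{n-l-1}\big]\hat b ,
\end{align}
where Eq.~\eqref{ab} was used. The coefficients for circular polarization are thus
\begin{equation}
t_j=t_j^{(0)}-G^2\mu\nu m\Big(\frac{n-1-j}{WD_{j+1}}-\frac{j}{MD_j}\Big).
\label{tj}
\end{equation}

The case $n=1$ provides an independent check. For $\delta=0$ one has
$1/D_0+1/D_1=-2M/[(2M+m)(2M^2+3Mm+2m^2)]$, and so
\begin{equation}
t_0=\frac m{F^2}\Big[1+\kappa_v-2g_A^2+\frac mM(\kappa_v-2g_A^2)+O\Big(\frac{m^2}{M^2}\Big)\Big].
\end{equation}
After multiplication by the normalization factor $-e/(4Mm)$, this is the multipole sum $M_1+M_2$ in Eq.~(4.3) of Ref.~\cite{BKMS} without its loop and $\Delta$ terms. Both the low-energy theorem and its first recoil correction are reproduced.

\subsection{Threshold rates}

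Near threshold, $\bm q_+$ and the $\pi^-p$ relative momentum are Jacobi momenta with reduced masses $my$ and $mx'/y$. The phase-space volume is $mx'^{3/2}\varepsilon^2/(64\pi^2M)$. Equation~\eqref{rate} becomes
\begin{equation}
R_n=\frac{m\,x'^{3/2}\varepsilon^2}{128\pi^2M^2}\,\big\langle\tfrac12{\rm tr}\,\mathcal M_n^\dagger\mathcal M_n\big\rangle ,
\label{Rthr}
\end{equation}
where the brackets denote the phase-space average. For $\ell\ne0$, the amplitudes \eqref{even} and \eqref{flip} are constants and can be inserted directly. This gives $R_n\propto\xi^{2n}\ell^{2\lfloor n/2\rfloor}\varepsilon^2$.

For circular polarization, the terms of Eq.~\eqref{flip} have different azimuthal dependence and do not interfere. To average them, we first use the weight $e^{-\varepsilon/\Theta}$, under which the Jacobi momenta are independent Gaussians. The mean of $|\alpha_+|^{2i}|\alpha_-|^{2j}$ is then $i!\,j!\,(\lambda\Theta)^{i+j}/x'^j$, with $\lambda=n^2\xi^2/(8my)$. Inverting the Laplace transform, with the density of states proportional to $\varepsilon^2$, gives
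\begin{equation}
\langle|\alpha_+|^{2i}|\alpha_-|^{2j}\rangle=\frac{2\,i!\,j!}{(i+j+2)!}\frac{(\lambda\varepsilon)^{i+j}}{x'^j}.
\end{equation}
Using $\frac12{\rm tr}\,\hat b^\dagger\hat b=\xi^2m^2/2$, we find for $\varepsilon\to0$
\begin{align}
R_n^{\rm circ}&=C_n\,\xi^{2n}m\Big(\frac\varepsilon m\Big)^{n+1},\nonumber\\
C_n&=\frac{m^4x'^{5/2}}{128\pi^2M^2(n+1)!}\Big(\frac{n^2}{8y}\Big)^{n-1}
\sum_{j=0}^{n-1}\frac{t_j^2\,x'^{\,j+1-n}}{j!\,(n-1-j)!}.
\label{circ}
\end{align}

For numerical values we take $M=938.272$\,MeV, $\delta=1.293$\,MeV, $m=139.57$\,MeV, $F=92.2$\,MeV and $g_A=1.275$. The NLO constants of Ref.~\cite{RS} are $(c_1,c_2,c_3,c_4)=(-0.74,1.81,-3.61,2.17)$\,GeV$^{-1}$. Then $G^2=337.2$, $x'=0.7707$ and $y=0.8854$. Table~\ref{tab} lists the results.

\begin{table}[h]
\caption{Threshold coefficients for circular polarization. The leading-order (LO) values are obtained by setting $\mu=c_i=0$.}
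\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$n$&$D_0,\dots,D_n$ (GeV$^2$)&order&$t_0,\dots,t_{n-1}$ (GeV$^{-1}$)&$C_n$\\ \hline
2&$-0.2538,\ 0.01258,\ 0.2790$&LO&$-3581,\ -4015$&0.55\\
&&NLO&$-4381,\ -2719$&0.54\\
3&$-0.2538,\ -0.0762,\ 0.1014,\ 0.2790$&LO&$736,\ 101,\ -701$&0.0086\\
&&NLO&$1062,\ 21,\ -379$&0.012
\end{tabular}
\end{ruledtabular}
\end{table}

The stability of $C_2$ results from a compensation between $t_0$ and $t_1$ and should not be read as an error estimate. The angular spectrum is more sensitive. By Eq.~\eqref{flip}, the center-of-mass distribution of the $\pi^+$ relative to $\bm k$ is proportional to $1+(3x't_1^2/2t_0^2)\sin^2\theta$. The coefficient of $\sin^2\theta$ changes from 1.45 at LO to 0.45 at NLO.

For two photons with $\ell\ne0$, Eq.~\eqref{even} gives $\mathcal M_2=Tb^2/\sqrt{x'}$, with
\begin{equation}
T=(23.72+0.12-1.38)\times10^3\,{\rm GeV}^{-2}.
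\end{equation}
The three entries are the nearby pole $G^2y/D_*$, the remaining LO terms, and the $c_i$ terms. The rate is
\begin{equation}
R_2=\frac{m^6\sqrt{x'}\,T^2}{512\pi^2M^2}\,\ell^2\xi^4m\Big(\frac\varepsilon m\Big)^2
=0.74\,\ell^2\xi^4m\Big(\frac\varepsilon m\Big)^2 ,
\label{lin}
\end{equation}
where the LO coefficient would be 0.83. The pole accounts for the amplitude to within 6\%, and its residue is the product of two Kroll-Ruderman amplitudes.

At the intensity assumed in Ref.~\cite{DM}, $\xi m=5.1$\,keV, and with $\Delta\omega=\omega-\omega_2$, the threshold laws read
\begin{equation}
R_2^{\rm lin}\simeq34\Big(\frac{\Delta\omega}{\rm MeV}\Big)^2{\rm s}^{-1},\qquad
R_2^{\rm circ}\simeq0.28\Big(\frac{\Delta\omega}{\rm MeV}\Big)^3{\rm s}^{-1}.
\end{equation}
At $\Delta\omega=1$\,MeV, linear polarization is about a hundred times more efficient than circular polarization.

We add three remarks on accuracy. (1) Higher chiral orders raise the two Kroll-Ruderman amplitudes by 2\% and 3\% \cite{BKM}. Together with the NLO shift, this suggests a hadronic uncertainty of about 20\% in Eq.~\eqref{lin}. The circular coefficients involve higher partial waves and are less certain, since the $\Delta(1232)$ enters only through the $c_i$. (2) Virtual-photon exchange has been omitted. As a production mechanism it amounts to a fraction $e^2F^2/2m^2\approx2\%$ of the Weinberg-Tomozawa term. (3) Coulomb forces among the slow final particles are also omitted. They give corrections of order $e^2/4v_{\rm rel}$, roughly 20\% at $\varepsilon=1$\,MeV, and would modify the power laws at much smaller $\varepsilon$.

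\subsection{Nonsequential and sequential production}

For $n=2$, only $D_1$ can vanish in the physical region. Equation~\eqref{Dl} and the bound $D_2=D_1+y\nu\ge(M+m)^2-M_n^2$ show that it does so if and only if, for some $y$,
\begin{equation}
\nu\ge\frac{m^2}{1-y}+\frac{M_n^2}y-M^2\qquad{\rm and}\qquad
\nu\ge\frac{(M+m)^2-M_n^2}y .
\end{equation}
The first bound is smallest at $y=M_n/(M_n+m)$, where it gives the single-pion threshold $\omega=151.4$\,MeV. At that point the second bound is the stronger one. For larger $y$ the first bound rises and the second falls, so the lowest admissible $\nu$ lies at their crossing. This is the larger root of
\begin{equation}
M^2y^2-(M^2-m^2+H)y+H=0,\qquad H=2M_n^2-(M+m)^2 ,
\end{equation}
namely $y=0.9102$. Two-photon production is therefore purely nonsequential in the window
\begin{equation}
160.3\,{\rm MeV}<\omega<163.3\,{\rm MeV}.
\label{window}
\end{equation}

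The rate for linear polarization can be followed through this window by retaining the variation of $D_1$. In the center-of-mass frame the photon energy is $\omega_*=\nu/(2\sqrt s)$. For a slow $\pi^+$ of momentum $q$,
\begin{gather}
D_1=A-Bq^2-2\omega_*q\cos\theta,\nonumber\\
B=(\sqrt s-\omega_*)/m,\qquad A=M^2+\nu+m^2-M_n^2-2m^2B .
\end{gather}
The angular average of $D_1^{-2}$ is $1/[B^2(q_1^2-q^2)(q_2^2-q^2)]$, with $q_{1,2}=(\sqrt{\omega_*^2+AB}\mp\omega_*)/B$. The radial weight is $q^2\sqrt{q_0^2-q^2}$, where $q_0^2=2m(M+m)\varepsilon/W$. We decompose into partial fractions and use
\begin{equation}
\int_0^{q_0}\frac{\sqrt{q_0^2-q^2}}{q_i^2-q^2}\,dq=\frac\pi2(1-s_i),\qquad s_i=\sqrt{1-q_0^2/q_i^2}.
\end{equation}
The rate \eqref{lin} is then multiplied by
\begin{equation}
\mathcal F=D_*^2\langle D_1^{-2}\rangle=\frac{8\,(D_*/A)^2}{(1+s_1)(1+s_2)(s_1+s_2)} .
\end{equation}
This neglects relative corrections of order $q^2/m^2$ and $q/M$, as well as the different momentum dependence of the small nonpole terms. Numerator terms linear in $q/m$ flip the spin and do not interfere with the leading term. The factor $\mathcal F$ stays finite at the upper end of the window, where $s_1\to0$.

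As an example, $\Delta\omega=2$\,MeV gives $A=0.01582$\,GeV$^2$, $s_1=0.494$ and $s_2=0.901$. Hence $\mathcal F=1.28$ and $R_2^{\rm lin}\approx170$\,s$^{-1}$. We adopt the beam parameters of Ref.~\cite{DM}: $10^{11}$ protons with $\gamma=7000$, pulses of 100\,fs at 10\,kHz, and perfect overlap. A pulse lasts $\tau=100\,{\rm fs}/2\gamma\approx7\times10^{-18}$\,s in the proton frame, so about one nonsequential pair is produced per second. This presupposes that spectral tails above the window and laser harmonics are filtered out.

Above the window the neutron can be real, and the integral \eqref{rate} diverges. In a long pulse, the leading probability then grows as $\tau^2$ and is given by two successive reactions, as in the trident process \cite{DT,MDP}:
\begin{equation}
P_{\rm seq}=\frac{N^2}2\sum_{\varsigma}\int dy\,\frac{d\sigma_\varsigma^+(\nu)}{dy}\,\sigma_\varsigma^-(y\nu),\qquad
N=\frac{\omega\xi^2m^2\tau}{e^2}.
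\end{equation}
Here $N$ is the photon fluence and $\varsigma$ the light-front helicity of the neutron. The cross sections $\sigma^\pm$ refer to $\gamma p\to\pi^+n$ and $\gamma n\to\pi^-p$, and the factor $1/2$ accounts for their time ordering.

We evaluate this expression only in order of magnitude, at the benchmark $\omega=200$\,MeV of Ref.~\cite{DM}. There $N=1.6\times10^{24}$\,cm$^{-2}$, and both spin-averaged cross sections are about $4\pi(q/\omega_*)|E_{0+}|^2\approx10^{-28}$\,cm$^2$. Without spin correlations, $P_{\rm seq}\approx10^{-8}$.

For circular polarization the correlations matter, because each step preferentially raises the nucleon spin. Let $z=\bm q_{+\perp}^2/(x_+y\nu)$. At LO, the squared entries of $[V_+]_1$ are proportional to $(1-z)^2$ for raising, $z^2$ for lowering, and $zm_+^2/(x_+y\nu)$ for each nonflip transition. Typical values at 200\,MeV are $z\approx0.15$ and $m_+^2/(x_+y\nu)\approx0.4$. About a tenth of the neutrons therefore have their spin down, and these react with nearly twice the averaged cross section. The yield is reduced by a factor of up to about five.

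We thus expect $10^2$--$10^3$ pairs per beam collision. The Yukawa model gave $10^{-3}$ for the same parameters \cite{DM}, so the nonsequential signal proposed there would be hidden by the sequential one.

The comparison with muon production changes as well. Between 150 and 160.3\,MeV the two-photon pair channel is closed. Wherever it is open, one-photon $\pi^+$ production is open too. At 200\,MeV the latter has a probability $N\sigma^+\sim10^{-4}$ per proton, at least four orders of magnitude above the pair yield. Most muons therefore stem from single pions. The conclusion of Ref.~\cite{DM} can hold only for negative muons, since one photon cannot create a $\pi^-$ on the proton below 320.7\,MeV. At 200\,MeV it does hold for them: the direct $\mu^+\mu^-$ rate of Ref.~\cite{DM} corresponds to a probability of about $10^{-17}$ per proton.

\section{Conclusion and Outlook}

The amplitude for $\pi^+\pi^-$ production on the proton by any number of laser photons has been derived through next-to-leading chiral order, neglecting the small isoscalar anomalous moment. It includes recoil and spin, covers all polarizations, and contains no constant fitted to photoproduction. For one photon it reproduces the known low-energy theorems. For higher photon numbers it yields the threshold laws \eqref{Rthr} and \eqref{circ}.

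Two-photon production is dominated by an intermediate neutron. The neutron is necessarily virtual only in a 3\,MeV window above threshold. A search for nonsequential production should therefore use linear polarization, a photon energy near 162\,MeV in the proton frame (11.6\,keV in the laboratory at $\gamma=7000$), and the $\pi^-$ as its signature.

We close with two directions for further work.

(1) The expansion used here is limited to small excess energies. A description of nonsequential production in the resonance region requires an explicit $\Delta(1232)$, and precise rates in the window \eqref{window} require Coulomb final-state corrections.

(2) The analogy with helium suggested in Ref.~\cite{DM} can now be pursued quantitatively. The window \eqref{window} corresponds to the nonsequential range from 39.5 to 54.4\,eV in two-photon double ionization \cite{He}. Two-photon production of a single $\pi^+$, which that work left open, is described by the amplitude $G[V_+]_2/\sqrt y$, and its spectra can be obtained from Eq.~\eqref{V}.

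\end{document}
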